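\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On the Hamiltonicity of 4- and 5-connected Graphs\\ on the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte proved that every 4-connected planar graph is Hamiltonian, and Thomas and Yu extended this to the projective plane and, for 5-connected graphs, to the torus. On the Klein bottle, the only other closed surface of non-negative Euler characteristic, Hamiltonicity was known for 5-connected triangulations.

We prove that every 5-connected graph on the Klein bottle is Hamiltonian. We also prove that every 4-connected graph on the Klein bottle is spanned by at most two disjoint cycles, and that it is Hamiltonian whenever the least number of vertices on a one-sided closed curve is even.
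\end{abstract}

\section{Introduction}
The \emph{circumference} of a graph is the largest length of one of its cycles. For essentially 4-connected planar graphs on $n$ vertices, the linear lower bound of Jackson and Wormald~\cite{JW} was raised to $\frac58(n+2)$ by Fabrici, Harant, Mohr and Schmidt~\cite{FHMS}. The optimal factor $\frac23$ was then reached by Wigal and Yu~\cite{WY} and by Kessler and Schmidt~\cite{KS}. All these bounds depend on the existence of \emph{Tutte cycles}, that is, cycles whose deletion leaves only components with at most three neighbors. Tutte~\cite{Tutte} introduced such cycles to show that 4-connected planar graphs are Hamiltonian, and it is a long-standing problem how far his theory extends beyond the plane (see the survey~\cite{Ell}).

As $K_{4,5}$ shows, Tutte's theorem fails on every closed surface of negative Euler characteristic. It holds on the projective plane by a result of Thomas and Yu~\cite{TY94}. For the torus it was conjectured by Gr\"unbaum~\cite{Gr} and Nash-Williams~\cite{NW}. There, Thomas and Yu~\cite{TY97} proved that 5-connected graphs are Hamiltonian, and Thomas, Yu and Zang~\cite{TYZ} proved that 4-connected graphs have a Hamiltonian path. For the Klein bottle, Brunet, Nakamoto and Negami~\cite{BNN} showed that 5-connected triangulations are Hamiltonian. To our knowledge, the analogues of~\cite{TY97} and~\cite{TYZ} for this surface have not appeared.

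Let $G$ be embedded in the Klein bottle. Consider simple closed curves that meet $G$ only in vertices, and measure them by the number of vertices they pass (see Section~\ref{sec:prelim}). Let $m(G)$ be the least length of a one-sided such curve, and let $s(G)$ be the least length of one that divides the surface into two M\"obius bands. Our result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a 4-connected graph embedded in the Klein bottle.
\begin{enumerate}
\item[(i)] If $G$ is 5-connected, then $G$ is Hamiltonian.
\item[(ii)] If $m(G)$ is even or $s(G)\le 2m(G)-2$, then $G$ is Hamiltonian.
\item[(iii)] In any case, $G$ is spanned by at most two disjoint cycles. In particular, $G$ has a Hamiltonian path.
\end{enumerate}
\end{theorem}

No assumption on the face-width is made. Together with~\cite{Tutte,TY94,TY97}, part~(i) shows that 5-connected graphs are Hamiltonian on all surfaces of non-negative Euler characteristic. The theorem falls short of the full analogue of Tutte's theorem: we do not decide the Hamiltonicity of 4-connected graphs with $m(G)$ odd and $s(G)\ge 2m(G)-1$.

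\section{Preliminaries}\label{sec:prelim}
The graph $G$ is finite and simple, but auxiliary graphs may have parallel edges. Let $T$ be a subgraph of a graph $H$. A \emph{$T$-bridge} is either an edge outside $T$ with both ends in $T$, or a component of $H-V(T)$ together with its edges to $T$. Its \emph{attachments} are its vertices in $T$. We use two published results.

\begin{lemma}[\cite{Tutte,TY94}]\label{lem:proj}
Every 4-connected graph that embeds in the projective plane is Hamiltonian.
\end{lemma}

\begin{lemma}[Three Edge Lemma~\cite{Sa,TY94}]\label{lem:three}
Let $H$ be a 2-connected plane graph with outer cycle $C$. Any set of at most three edges of $C$ lies on a cycle $Z$ such that every $Z$-bridge has at most three attachments, and at most two if it contains an edge of $C$.
\end{lemma}

\paragraph{Curves and linkages.}
Vertices are drawn as small discs. A \emph{curve} avoids all edges, and its \emph{length} is the number of times it passes a vertex. A simple curve may thus pass the same vertex more than once. A graph drawn on a surface with boundary meets the boundary only in vertices. Some of these may be declared \emph{ghosts}, and the others are \emph{terminals}. Curves may end at ghosts but not pass through them, and ghosts do not count towards the length. A boundary point that is not a vertex can be made a ghost by placing an isolated vertex there.

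A \emph{linkage} is a set of disjoint non-trivial paths that avoid the ghosts and whose ends are exactly the terminals. Its \emph{bridges} are the $T$-bridges, where $T$ consists of the paths and the ghosts.

Cutting along a simple curve splits the vertices on it into pieces. Pieces of ghosts are ghosts, and the other pieces are terminals. If a piece meets the new boundary in several places, we retract it from all but one of them and join it by a pendant edge to a new terminal at each of the others. No curve becomes shorter, and in a linkage each such pendant edge is a path by itself. Hence, gluing a linkage back together yields disjoint paths and cycles that contain all vertices of the curve and create no new bridges.

\paragraph{Bands.}
A \emph{band} is a graph drawn on the M\"obius band. A closed curve in a band has an integer winding number $w$, and it is one-sided if $w$ is odd. The boundary has winding number $2$. The band is \emph{$c$-wide} if every closed curve has length at least $c|w|$. Since closed curves decompose into simple ones, which have $|w|\le2$, it suffices to check this for simple curves. A \emph{loop} in a band with one ghost is a curve from the ghost to itself. We call the universal cover of a band its \emph{strip}.

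A linkage in a disc is a \emph{Tutte linkage} if each of its bridges has at most three attachments. A linkage in a band is a Tutte linkage if each bridge of its lift to the strip is finite, has at most three attachments and contains at most one ghost. A linkage in a band with terminals $y_1,\dots,y_{2K}$ in cyclic order is \emph{straight} if it joins $y_i$ to $y_{i+K}$ for $1\le i\le K$. It \emph{turns} at two consecutive terminals if it joins these two and is straight on the other $2K-2$.

\paragraph{Rims.}
Let $\omega$ be a ghost in a disc or strip, and suppose that the boundary vertices next to it are terminals $a$ and $a'$. Suppose also that the faces at $\omega$ are bounded and meet the boundary only in the segment from $a$ through $\omega$ to $a'$. Then their boundaries contain an $a$--$a'$-path avoiding $\omega$ that has one of these faces on the $\omega$-side of each of its edges. We call this path the \emph{rim} of $\omega$, and the disc between it and $\omega$ the \emph{cap}. Within the cap, every rim vertex shares a face with $\omega$. Consequently, a bridge of the rim and $\omega$ that lies in the cap has at most one attachment on the rim.

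Let a 1-wide band have one ghost and $2k\ge2$ terminals. We note:
\begin{itemize}
\item[$(*)$] If all loops of winding number $2$ have length at least $2k$ and all one-sided loops have length at least $k+1$, then the ghosts of the strip have rims, and their caps are pairwise disjoint.
\end{itemize}
Indeed, suppose that a face at a ghost meets the boundary outside the permitted segment. If this happens on the opposite boundary line, following that line to the nearer ghost gives a one-sided loop of length at most $k$. If it happens on the same line, no further than the next ghost, we obtain a loop of winding number $2$ and length less than $2k$. If it happens further away, the face meets a translate of itself, which is impossible in a 1-wide band. A vertex common to two rims would give a non-contractible loop of length $1$, which is excluded in the same way.

\section{Proof of Theorem~\ref{thm:main}}
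We cut the Klein bottle into bands, and the bands into triangles whose sides are shortest curves. We first find Tutte linkages in such triangles, then in bands, and finally count the cycles that arise from gluing.

\subsection{Discs}
The next lemma is the classical rerouting argument for Tutte paths~\cite{Tutte,Th83,TY94}, in the form that we need.

\begin{lemma}\label{lem:reroute}
Let $r\in\{3,4\}$. Let $Q$ be an initial subpath, from $a$ to $b$, of the rim of a ghost $\omega$ in a disc or strip, and let $\Delta$ be the part of the cap between $Q$ and $\omega$. Let $T$ be a subgraph with $T\cap\Delta=\{\omega\}$ all of whose components meet the boundary. Let $J$ be the union of $Q$ and all $(T\cup Q)$-bridges with an attachment in $Q-b$. Suppose that each of these bridges that lies outside $\Delta$ is finite, avoids $\omega$ and has at most $r-1$ attachments in $T$.

Then $J-V(T)$ contains an $a$--$b$-path $Q'$ such that every $(T\cup Q')$-bridge in $J$ has at most $r$ attachments, and those containing $\omega$ have no other attachment in $T$.
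\end{lemma}

\begin{proof}
Call the bridges in $J$ that lie outside $\Delta$ \emph{outer}. Call a vertex of $Q$ \emph{fixed} if it is $a$, $b$, or the first or last attachment on $Q$ of an outer bridge that meets $T$. Every component of $T$ meets the boundary. By planarity, no outer bridge therefore has attachments on $Q$ both before and after a fixed vertex.

Let $R$ be the subpath of $Q$ between two consecutive fixed vertices. Let $J_R$ consist of $R$ and the outer bridges that are attached to an inner vertex of $R$ or to both of its ends. At most one of these bridges meets $T$, so $X:=V(J_R)\cap V(T)$ has at most $r-1$ elements. The path $R$ and all vertices of $X$ lie on the outer face of $J_R$. We can thus complete $R$ to an outer cycle by a new path whose inner vertices are those of $X$. If $|X|=3$, we contract one new edge with both ends in $X$.

Apply Lemma~\ref{lem:three} to the block containing this cycle and to the at most three new edges. This gives a path $R'$ in $J_R-X$ between the ends of $R$. Every $(R'\cup X)$-bridge of $J_R$ has at most $r$ attachments. If it contains an edge of $R$, it has exactly two, both on $R$.

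Let $Q'$ be the union of the paths $R'$. An outer bridge in no $J_R$ has one attachment on $Q$, which is fixed, or is attached to a single vertex of $Q$ and to nothing else. A bridge in $\Delta$ is attached to one vertex of $Q$ and possibly to $\omega$. If that vertex is not on $Q'$, it lies in a bridge containing an edge of $Q$, which gains at most the attachment $\omega$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $H$ be drawn in a disc with three ghosts $c_1,c_2,c_3$, and let $n_1,n_2,n_3$ be non-negative integers. Suppose that, for all $i\ne j$, the boundary arc between $c_i$ and $c_j$ contains exactly $n_i+n_j$ terminals and every curve from $c_i$ to $c_j$ has length at least $n_i+n_j$. Then $H$ has a Tutte linkage that joins, for each $i$ and each $1\le t\le n_i$, the $t$-th terminal on one side of $c_i$ to the $t$-th terminal on its other side.
\end{lemma}

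\begin{proof}
We use induction on $n_1+n_2+n_3$. If the sum is zero, the empty linkage works, since only the three ghosts can be attachments. So let $n_1\ge1$, and let $a$ and $a'$ be the terminals next to $c_1$.

Consider a boundary point outside the segment from $a$ through $c_1$ to $a'$. Following the boundary from there, we reach $c_2$ with fewer than $n_1+n_2$ terminals or $c_3$ with fewer than $n_1+n_3$ terminals. Such a point thus shares no face with $c_1$, and $c_1$ has a rim $Q$.

Contract the cap, including $Q$, to a new ghost. Every curve ending at the new ghost extends to $c_1$ at the cost of one vertex. Hence the hypothesis holds with $n_1-1,n_2,n_3$, and induction gives a Tutte linkage. Its bridges at the new ghost have at most two other attachments. Lemma~\ref{lem:reroute} with $r=3$ supplies the remaining path from $a$ to $a'$.
\end{proof}

Note that no bridge of this linkage contains both $c_i$ and $c_j$ if $n_i+n_j>0$.

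\subsection{Bands without a ghost}
We now describe paths by level sets of distance functions. This is close in spirit to the treatment of disjoint paths in discs and cylinders by Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:band}
Let $H$ be a $K$-wide band with $2K\ge2$ terminals and no ghost.
\begin{enumerate}
\item[(a)] $H$ has a straight Tutte linkage.
\item[(b)] If every one-sided closed curve is longer than $K$, then $H$ has a Tutte linkage that turns at any prescribed pair of consecutive terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
We distinguish two cases.

\medskip\noindent\textbf{Case 1:} \textit{Some one-sided closed curve has length $K$.}

Only (a) has to be shown. Cut along a simple such curve. We obtain a cylinder with $2K$ terminals on each boundary circle, in which a closed curve going $w$ times around has length at least $2K|w|$. In its universal cover, number the terminals of the two boundary lines $b_i$ and $t_i$ ($i\in\mathbb Z$) from left to right.

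Choose $p$, $q$ and a curve $\gamma$ from $b_p$ to $t_q$, of length $N$ including its ends, such that $N-(q-p)$ is minimal and, subject to this, $N$ is minimal. The minimum exists by the bound on closed curves. By the same bound, deleting a closed subcurve from the projection of $\gamma$ does not increase $N-(q-p)$, so we may assume that the projection is simple. Extend $\gamma$ to boundary points just left of $b_p$ and just right of $t_q$, and cut along it.

The resulting disc lies between $\gamma$ and the next translate on its right. Let $c_1$ be the first point of $\gamma$, let $c_2$ be the last point of the translate, and let $c_3$ be a point next to $c_2$. Both boundary arcs from $c_1$ to $c_2$ contain $N+2K$ terminals. A curve from $c_1$ to $c_2$ or $c_3$ extends to one from $b_{p-1}$ to $t_{q+2K+1}$, so it has length at least $N+2K$ by the choice of $\gamma$. Apply Lemma~\ref{lem:triangle} with $n_1=N+2K$ and $n_2=n_3=0$.

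After gluing along $\gamma$, each passage through the disc changes the position on $\gamma$ by $2K$. We therefore get $2K$ disjoint paths across the cylinder and no cycles. These paths preserve the cyclic order of the terminals. Since opposite terminals on the new boundary circle are identified in $H$, they form a straight Tutte linkage.

\medskip\noindent\textbf{Case 2:} \textit{Every one-sided closed curve is longer than $K$.}

Let $j=0$ for (a) and $j=1$ for (b). Number the terminals on the bottom and top lines of the strip $b_i$ and $t_i$ from left to right, in such a way that the generating deck transformation $g$ satisfies $gb_i=t_{i+K}$ and $gt_i=b_{i+K}$. For (b), let $b_{K-1}$ and $b_K$ project to the prescribed terminals.

Call the vertices and faces of the strip \emph{nodes}. Let $d$ be the path metric in which a face has distance $\frac12$ from each incident vertex, and put
\[
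\beta(z)=\min_i\,\bigl(i+d(b_i,z)\bigr),\qquad \tau(z)=\min_i\,\bigl(i+d(t_i,z)\bigr).
\]
A curve between two terminals can be continued to the right along the boundary until it projects to a closed curve. By decomposition into simple curves, a closed curve of odd winding number $w$ is longer than $K|w|$. Hence $d(b_i,b_l)\ge l-i$ and $d(b_i,t_l)>l-i$ for all $i$ and $l$. It follows that $\beta$ and $\tau$ are finite, and that
\[
\beta(b_i)=\tau(t_i)=i,\quad \beta(t_i),\tau(b_i)\ge i+1,\quad \beta(gz)=\tau(z)+K,\quad \tau(gz)=\beta(z)+K.
\]

The function $F=\min\{\beta,\tau+j\}$ is integral on vertices and differs by at most $1$ on vertices of a common face. So every curve from the far left to the far right passes a vertex with $F=0$. By planarity, these vertices contain a path $P$ between the two boundary lines, necessarily from $b_0$ to $t_{-j}$. On $P$ we have $\beta\ge0$ and $\tau\ge-j$. Choose consecutive vertices $u,v$ of $P$, in this order, with $\beta(u)\le\tau(u)$ and $\beta(v)>\tau(v)$. Then $\beta(u)=0$ and $\tau(v)=-j$.

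For each node other than a bottom terminal, choose an incident node at which $\beta$ is smaller by $\frac12$. Make these choices invariant under $g^2$, and transport them by $g$ to choices for $\tau$. Following the choices gives a curve $A$ from $u$ to some $b_p$ and a curve $B$ from $v$ to some $t_q$. Along $A$ the function $\beta$ decreases as fast as possible, so $\beta\le\tau$ on $A$. Likewise, $\beta>\tau$ on $B$.

Call the even translates of $A$ and the odd translates of $B$ \emph{bottom arms}, and the other translates \emph{top arms}. Two arms of the same kind coincide from their first common node onwards. Arms of different kinds can meet only at a node with $\beta=\tau$. Then $A$ would contain nodes $z$ and $g^wz$ with $w$ odd and $\beta(g^wz)-\beta(z)=wK$. This would give a one-sided closed curve of length $K|w|$, a contradiction. Hence all arms can be drawn side by side without crossings.

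Let $\gamma$ start at a boundary point $c_1$ just left of $b_p$ and follow $A$ backwards through $u$. Let it then run closely along the right side of the edge $uv$, follow $B$ from $v$, and end at a boundary point $c_2$ just left of $t_q$. This curve projects to a simple arc. Cutting along it gives the disc between $\gamma$ and $g\gamma$. Let $c_3$ be a point of $g\gamma$ between $gu$ and $gv$. The terminals of the disc are as follows.
\begin{itemize}
\item From $c_1$ to $c_3$, they have the $\beta$-values $p,p+1,\dots,K-j$.
\item From $c_2$ to $c_3$, they have the $\tau$-values $q,q+1,\dots,K$.
\item From $c_1$ to $c_2$, they have the $\beta$-values $p,\dots,0$ and then the $\tau$-values $-j,\dots,q$.
\end{itemize}
These numbers of terminals correspond to $n_1=1-p-j$, $n_2=1-q$ and $n_3=K$, which are non-negative.

We check the hypothesis of Lemma~\ref{lem:triangle}. The first vertex of a curve starting at $c_1$ shares a face with $b_{p-1}$, so it has $\beta\le p$. Similarly, the first vertex of a curve starting at $c_2$ has $\tau\le q$. Within the disc, a curve can reach $c_3$ only through $gu$ or $gv$, where $\beta\ge K-j$ and $\tau\ge K$. This settles the curves ending at $c_3$. A curve from $c_1$ to $c_2$ stays to the right of $\gamma$. It therefore meets the subpath of $P$ from $b_0$ to $u$, where $\beta\ge0$, and later the disjoint subpath from $v$ to $t_{-j}$, where $\tau\ge-j$. Its length is thus at least $(1-p)+(1-j-q)=n_1+n_2$.

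Apply Lemma~\ref{lem:triangle} and copy the linkage to all translates of the disc. The paths around $c_1$ join terminals of equal $\beta$-value. Those around $c_2$ join terminals of equal $\tau$-value, except that for $j=1$ the last of them joins $u$ to the terminal with $\tau=0$. Follow these paths from disc to disc towards the right. A vertex of value $i$ on a bottom arm is then led to $b_i$, and one of value $i$ on a top arm is led to $t_i$. The only exceptions occur for $j=1$ at $u$, which is led to $t_0$, and at its translates. In particular, no cycles arise.

The paths around $c_3$ join the $\beta$-value $i-j$ to the $\tau$-value $i$ for $1\le i\le K$. For $j=0$, the linkage therefore joins $b_i$ to $t_i$ and is straight. For $j=1$, it joins $b_{i-1}$ to $t_i$ for $1\le i<K$, and $b_{K-1}$ through $gu$ to $gt_0=b_K$. So it turns at the prescribed terminals.
\end{proof}

\subsection{Bands with a ghost}

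\begin{lemma}\label{lem:ghost}
Let $k\ge1$, and let $H$ be a $(k+\frac12)$-wide band whose boundary vertices are a ghost $\omega$ and terminals $x_1,\dots,x_{2k}$, in this order. Suppose that all loops of winding number $2$ have length at least $2k$ and that all one-sided loops have length at least $k$. Then $H$ has a Tutte linkage that is straight, turns at $x_{2k},x_1$, or turns at $x_1,x_2$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. Let $\lambda$ be the least length of a one-sided loop.

\medskip\noindent\textbf{Case 1:} \textit{$\lambda\le k+1$.}

A shortest one-sided loop can be chosen simple, since a self-crossing is removed by reversing the closed subcurve between its two passages. Let $w_1,\dots,w_\lambda$ be the vertices of such a loop. Cutting along it gives a disc whose three ghosts are the pieces of $\omega$. Two of its sides are copies of the loop, and the third is the old boundary. Lemma~\ref{lem:triangle} applies with the value $\lambda-k$ at the ghost between the two copies and the value $k$ at the other two.

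If $\lambda=k$, gluing joins $x_i$ through $w_i$ to $x_{i+k}$, so the linkage is straight. If $\lambda=k+1$, it joins $x_i$ through $w_i$ to $x_{i+k-1}$ for $2\le i\le k$, and $x_1$ through $w_1$ and $w_{k+1}$ to $x_{2k}$. So it turns at $x_{2k},x_1$. As $k\ge1$, no bridge contains two ghosts.

\medskip\noindent\textbf{Case 2:} \textit{$\lambda\ge k+2$.}

By $(*)$, the ghosts of the strip have rims with disjoint caps. Orient each rim from its lift of $x_1$ to its lift of $x_{2k}$. Let $\omega_0$ be a ghost with rim $Q_0$, and let $Q_{-1}$ be the rim of the next ghost on the same boundary line in the direction of $x_{2k}$.

Call a vertex of $Q_0$ \emph{near} if it is joined to a vertex of $Q_{-1}$ by a curve that avoids the interiors of all caps and has length at most $2k+1$, including its ends. The boundary shows that the last two vertices of $Q_0$ are near. Let $b$ be the first near vertex, and let $\zeta$ be a shortest such curve for $b$, with vertices $z_0,\dots,z_l=b$.

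The curve $\zeta$ is disjoint from its translates. Meeting an even translate would give a non-contractible closed curve of even winding number and length at most $2k$. Meeting an odd translate would give a one-sided closed curve and a one-sided loop of total length at most $2k+1$, whereas these have lengths at least $k+1$ and $k+2$.

By planarity, the projection of $z_0$ therefore precedes that of $b$ on the rim. In particular, $b$ has a predecessor on $Q_0$. As this predecessor is not near, $l=2k$. Let $Q$ be the initial subpath of $Q_0$ ending at $b$. Then $\zeta$ meets the translates of $Q-b$ only in $z_0$. For the translates in $Q_{-1}$ and $Q_0$, this follows from the choice of $\zeta$ and $b$. Meeting another rim on the same line would make $\zeta$ meet a translate of itself. Meeting a rim on the opposite line would give two one-sided loops of total length $2k+2<2\lambda$.

Extend $\zeta$ within the cap from $b$ to $\omega_0$. Together with $Q$ and all translates, this divides $H$ into three parts: the part $\Delta$ of the cap between $Q$ and $\omega_0$, a disc $D$ between $\zeta$ and the old boundary, and a band $H'$.

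In $D$, contract the initial subpath of $Q_{-1}$ ending at $z_0$ to a ghost $c_1$, and let $c_2=\omega_0$ and $c_3=b$ be ghosts. The three sides of $D$ contain the terminals $x_2,\dots,x_{2k}$, the terminals $z_1,\dots,z_{2k-1}$, and no terminals, respectively. Every curve from $c_1$ to $c_2$ or $c_3$ has length at least $2k-1$, by the assumption on loops of winding number $2$ and the minimality of $\zeta$. Lemma~\ref{lem:triangle} with $n_1=2k-1$ and $n_2=n_3=0$ gives a Tutte linkage in $D$ that joins $x_{i+1}$ to $z_i$ for $1\le i<2k$.

In $H'$, contract the part of the rim from $z_0$ to the predecessor of $b$ to a ghost. The terminals of $H'$ are $z_1,\dots,z_{2k}$. This band is $(k+\frac12)$-wide and has fewer vertices than $H$. Its one-sided loops have length at least $\lambda-2\ge k$. Its loops of winding number $2$ have length at least $2k$, because no vertex of $Q-b$ is near. Apply induction with the terminals in the \emph{reverse} order $z_{2k},\dots,z_1$. We obtain a Tutte linkage of $H'$ that is straight, turns at $z_1,z_{2k}$, or turns at $z_{2k},z_{2k-1}$.

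Now undo the contractions in the strip. A bridge from $D$ or $H'$ that is attached to $Q-b$ has at most two other attachments. None of them is a ghost or lies in another translate of $Q-b$. Apply Lemma~\ref{lem:reroute} with $r=3$, where $T$ consists of the paths found so far with $b$ deleted, the ghosts, and the other translates of $Q$. This gives a path from $x_1$ to $b$. The reroutings for different translates of $Q$ use different bridges, so they can be made invariantly. We arrive at a Tutte linkage of $H$. Since $z_{2k}$, $z_1$ and $z_{2k-1}$ are joined to $x_1$, $x_2$ and $x_{2k}$, respectively, it has one of the three required forms.
\end{proof}

\subsection{Gluing}
We record how pairings of $y_1,\dots,y_{2K}$ combine with the straight pairing.
\begin{itemize}
\item[(P1)] A turning pairing and the straight pairing form a single cycle.
\item[(P2)] Let $K\ge2$. Suppose a pairing is straight on $y_1,\dots,y_{2K-4}$ and pairs the last four terminals among themselves. If its last pairs are \emph{adjacent}, that is, $y_{2K-3}y_{2K-2}$ and $y_{2K-1}y_{2K}$, it forms a single cycle with the straight pairing. If they are \emph{nested}, that is, $y_{2K-3}y_{2K}$ and $y_{2K-2}y_{2K-1}$, it forms one cycle for even $K$ and two cycles for odd $K$.
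\end{itemize}
For (P1), let the turn be at $y_{2K-1},y_{2K}$. The cycle then visits the indices $2K,K,1,K+1,2,\dots,K-1,2K-1$. For (P2) with $K\ge4$, omitting the last two pairs leaves two paths, with indices $2K-1,K-1,1,K+1,3,\dots$ and $2K,K,2,K+2,4,\dots$. They cover all terminals and end at $2K-3$ and $2K-2$, in this order if $K$ is even and in the opposite order if $K$ is odd. For $K=2,3$ the same conclusion is immediate.

\medskip
Now let $G$ be as in Theorem~\ref{thm:main}, and write $m=m(G)$ and $s=s(G)$. By Lemma~\ref{lem:proj}, we may assume that $G$ does not embed in the projective plane. Then all faces are discs and $m\ge1$. Call a simple closed curve that divides the surface into two M\"obius bands a \emph{neck}. Doubling a one-sided curve shows that $s\le2m$. Every band obtained by cutting along a neck or a one-sided simple closed curve is $\frac s2$-wide. Put $K=\lceil s/2\rceil$ and $k=K-1$, so that $K\le m$.

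If $s<2m$, a shortest neck passes no vertex twice, since otherwise it would contain a shorter neck or split into two one-sided curves. Moreover, $s\ge4$ in this case. Otherwise, by 4-connectivity, one of the two bands would contain only its at most three terminals, and could be replaced by a disc.

We construct unions $Z$ of disjoint cycles from linkages whose lifted bridges are finite and have at most $r$ attachments. Here $r=3$, or $r=4$ and $G$ is 5-connected. \emph{Every such $Z$ spans $G$.} Otherwise, connectivity implies that $|V(Z)|\le r$ and that $G-V(Z)$ is connected and adjacent to all vertices of $Z$. A lift of the corresponding bridge is a plane graph with its at most four attachments on the outer face. With one crosscap in this face, they can be joined pairwise. The resulting projective-planar graph has $G$ as a minor, a contradiction. It therefore remains to count cycles.

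\begin{description}
\item[Case 1:] \textit{$s$ is even and $s<2m$.}

Cut along a shortest neck. Both bands are $K$-wide and have $2K$ terminals, and $m>K$. By Lemma~\ref{lem:band}, one has a straight Tutte linkage and the other a turning one. By (P1), $G$ is Hamiltonian.

\item[Case 2:] \textit{$s$ is odd.}

Choose a shortest neck, with bands $H_1$ and $H_2$, such that $H_1$ has as few edges as possible. Every terminal has at least two edges in $H_1$: if it had none, the neck could be shortened, and if it had one, the neck could be moved across that edge. Choose a vertex $\omega$ of the neck. In $H_1$, split it into two consecutive terminals $y_{2K-1}$ and $y_{2K}$, each keeping at least one edge. Let $y_1,\dots,y_{2k}$ be the other terminals.

Then $H_1$ is $K$-wide. Indeed, one-sided closed curves have length at least $m\ge K$. A neck of length $s$ in $H_1$ would by minimality bound a band containing all edges of $H_1$. It would then pass all $s+1$ terminals, which is impossible. Lemma~\ref{lem:band}(a) thus gives a straight Tutte linkage of $H_1$.

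In $H_2$, declare $\omega$ a ghost. Since $s=2k+1$ and $m\ge k+1$, Lemma~\ref{lem:ghost} applies with $x_i=y_i$. The vertex $\omega$ itself joins $y_{2K-1}$ to $y_{2K}$. With this pair added, the linkage of $H_2$ gives a turning pairing, or a pairing as in (P2) up to cyclic renumbering. So $G$ is spanned by at most two disjoint cycles. There is only one cycle unless $K$ is odd and the pairs are nested.

Suppose that this exception occurs and that $m>K$. Renumber the terminals as in (P2). By Lemma~\ref{lem:band}(b), we may instead take a Tutte linkage of $H_1$ that turns at $y_{2K-1},y_{2K}$. This turn and the two nested pairs form one path from $y_{2K-3}$ to $y_{2K-2}$. On $y_1,\dots,y_{2K-2}$ we are left with a straight pairing and a turning pairing, so $G$ is Hamiltonian by (P1).

\item[Case 3:] \textit{$s=2m$.}

Cutting along a shortest one-sided simple closed curve $M$ gives a single $K$-wide band $H$ with $2K$ terminals. Gluing it back identifies the terminals according to the straight pairing. If $m=1$, Lemma~\ref{lem:band}(a) already gives a Hamiltonian cycle. So let $m\ge2$.

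Fix a point $p$ of $M$ inside a face. The fundamental group of the Klein bottle at $p$ is $\langle a,t\mid ata^{-1}=t^{-1}\rangle$. Up to inversion, its one-sided simple closed curves represent the distinct elements $at^i$ with $i\in\mathbb Z$. Only finitely many homotopy classes contain a curve of length $m$, so we may choose $M$ through $p$ with $i$ maximal. At the two copies of $p$, the fundamental group of the band is generated by $at^{i-1}$ and $at^{i+1}$, respectively. Make the second copy a ghost. Every one-sided loop then has length at least $m+1$, because a shortest one can be chosen simple and thus represents $at^{i+1}$ or its inverse.

Number the terminals so that the ghost lies between $y_{2K-1}$ and $y_{2K}$. By $(*)$, it has a rim $Q$. Contract the cap to a new ghost $\omega$, and call the resulting band $H_2$. Loops lose at most two vertices, so Lemma~\ref{lem:ghost} applies to $H_2$ with $x_i=y_i$. Lemma~\ref{lem:reroute} with $r=3$ adds a path from $y_{2K-1}$ to $y_{2K}$. As in Case~2, the resulting pairing is turning or is as in (P2). Hence $G$ is spanned by at most two disjoint cycles, and by one if $K$ is even.
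\end{description}

Two cycles remain only if $K=m$ is odd. Since $K=m$ means $s\ge2m-1$, this proves (ii). Two spanning disjoint cycles and an edge between them contain a Hamiltonian path, which proves (iii).

For (i), let $G$ be 5-connected. We may assume that we are in Case~2, or in Case~3 with $m\ge2$. Delete $\omega$ from $H_2$. A simple closed curve in $H_2-\omega$ is a closed curve of $H_2$ or decomposes into simple loops of $H_2$. Hence $H_2-\omega$ is $k$-wide, and by Lemma~\ref{lem:band}(a) it has a straight Tutte linkage.

Restore $\omega$. Each lifted bridge has at most three attachments besides ghosts. It contains at most one ghost, because the lifted paths separate any two ghosts. In Case~2, every bridge thus has at most four attachments. In Case~3, Lemma~\ref{lem:reroute} with $r=4$ adds the path from $y_{2K-1}$ to $y_{2K}$ and keeps this bound. In both cases the pairing turns at $y_{2K-1},y_{2K}$, and by (P1) it forms a single cycle with the straight pairing. This cycle is Hamiltonian, and Theorem~\ref{thm:main} is proved. \hfill$\square$

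\section{Remarks}
Beyond ensuring that the faces are discs, connectivity was used only to exclude very short necks and to show that the constructed cycles are spanning. Suppose that $G$ is essentially 4-connected and has face-width at least $5$ on the Klein bottle. The same construction then gives at most two disjoint cycles whose deletion leaves only isolated vertices of degree three in $G$. Under the hypothesis of Theorem~\ref{thm:main}(ii), there is a single such cycle. It is an isolating cycle, the object from which the planar bounds in~\cite{FHMS,KS} start.

The only obstacle to a Hamiltonian cycle in our argument is the nested pairing of (P2). It remains open whether a 4-connected graph on the Klein bottle is Hamiltonian when $m(G)\ge3$ is odd and $s(G)\in\{2m(G)-1,2m(G)\}$.

\end{document}
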